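\documentclass[12pt]{article}
\usepackage[top=2cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\St}{\mathbb S}
\newcommand{\sX}{\mathsf X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\mathrm{ls}}
\newcommand{\ri}{\mathrm{ri}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}

\begin{document}

\title{The Gaussian random permutation and\\ the boson point process: a short proof}
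\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gaussian random permutation is an infinite volume model of the free Bose gas. It consists of a Poisson soup of random walk loops and, above the critical density, of independent random interlacements. Armend\'ariz, Ferrari and Yuhjtman showed that it is spatially Markov, that it is Gibbs for the Hamiltonian $\sum_x\|x-\sigma(x)\|^2$, and that its points form the boson point process. We give a short proof of this theorem, valid in every dimension and at every temperature and density. Given a bounded set, we contract each maximal piece of orbit lying outside it to a single vertex. The loops and trajectories that visit the set then become one finite random bijection with a product density, and the DLR equations and the Markov property follow from Fubini's theorem. To find the point marginal we mark the points at random and root each orbit at a mark. This gives the Laplace functional in closed form for all test functions.
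\end{abstract}

\section{Introduction}

In Feynman's description \cite{Feynman} of the free Bose gas, a state of $N$ particles in a bounded region $\Lambda\subset\R^d$ is a list of positions $x_1,\dots,x_N$ together with a permutation $\sigma$ of the labels. The pair is drawn with density proportional to
\begin{equation}\label{box}
\frac1{N!}\prod_{i=1}^N p(x_i,x_{\sigma(i)}),\qquad
p(x,y):=\Bigl(\frac\alpha\pi\Bigr)^{d/2}e^{-\alpha\|x-y\|^2},
\end{equation}
where $\alpha>0$ is the temperature. Feynman suggested that condensation shows up as the appearance of very long cycles of $\sigma$, and S\"ut\H{o} \cite{Suto1,Suto2} confirmed this for the free gas. The threshold is the density
\[
\rho_c:=\Bigl(\frac\alpha\pi\Bigr)^{d/2}\sum_{k\ge1}k^{-d/2},
\]
which is finite exactly when $d\ge3$. If one keeps only the positions, the thermodynamic limit at density $\rho$ is the \emph{boson point process}. Up to $\rho_c$ it is the permanental process of Macchi \cite{Macchi} and Shirai and Takahashi \cite{ST}, and above $\rho_c$ an independent condensate is added to it; see Tamura and Ito \cite{TI,TI2}.

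Armend\'ariz, Ferrari and Yuhjtman \cite{AFY} built an infinite volume model that retains the permutation. Its finite cycles form a Poisson process of Gaussian random walk loops with point density $\min\{\rho,\rho_c\}$, a discrete time relative of the loop soup of Lawler and Werner \cite{LW} that goes back to Fichtner \cite{Fichtner}. Any remaining density is carried by an independent Poisson process of doubly infinite walks, a version of Sznitman's random interlacements \cite{Sznitman}. They named the union the \emph{Gaussian random permutation}, and their main result reads as follows.

\begin{Theorem}[{\cite[Theorem 1.1]{AFY}}]\label{main}
Let $d\ge1$, $\alpha>0$ and $\rho>0$. The Gaussian random permutation with these parameters is a Gibbs measure for the specification associated with \eqref{box} and has the spatial Markov property. Its set of points is distributed as the boson point process of density $\rho$.
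\end{Theorem}

The three assertions are made precise and proved in Propositions \ref{gibbs}, \ref{markov} and \ref{marginal}. We take the definitions from \cite{AFY}, but none of the results.

The proof in \cite{AFY} has several stages. The interlacement intensity is patched together from a compatible family of measures. The loop soup in a box is identified with the canonical and grand-canonical ensembles. The Markov property is obtained by factorizing weights, first for loops and then in the supercritical case, and the Gibbs property is deduced from the last two stages. The point marginal is identified through correlation functions and a uniqueness theorem for the moment problem, and through series expansions of Laplace functionals at small test functions.

We replace these stages by two computations. For the first, fix a bounded set $\Lambda$ and regard each maximal piece of orbit outside $\Lambda$, finite or not, as one vertex. The orbits that visit $\Lambda$ then form a bijection between two finite sets of vertices, and its density is again of the form \eqref{box}. Conditioning on the outside now means freezing some of the vertices, and what is left is the specification itself. Loops inside $\Lambda$, loops crossing its boundary and infinite trajectories are all covered by this one formula, and so are the rearrangements that merge loops or exchange the tails of trajectories. For the second, we view the Laplace functional as the probability that a random marking leaves every point unmarked. Rooting each orbit at a mark computes this probability, the loops producing the determinant of Shirai and Takahashi and the trajectories the resolvent of Tamura and Ito. Besides basic properties of Poisson processes and traces, the tools are two lemmas of a few lines each.

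Several ingredients have earlier sources. That the Markov property comes from the multiplicativity of weights is the idea of \cite{AFY}, where trajectories are also cut at their first and last visits to $\Lambda$. For loop soups on graphs this idea appears in Werner \cite{Werner}, whose resampling of excursions is the closest precedent for Proposition \ref{gibbs}. Drewitz, R\'ath and Sapozhnikov \cite[Lemma 4.4]{DRS} prove a conditional independence property for lattice interlacements. Rooting a trajectory at its point nearest to the origin, as we do in Lemma \ref{rooting}, is due to Dereich and D\"oring \cite{DD}. Lemma \ref{regroup} is the classical sum-integral identity, often named after Minlos; for its use with Poisson processes of cycles see Crane and McCullagh \cite{CM} and \cite[Chapter 14]{LP}. The operator $A(I+A)^{-1}$ of \S\ref{s4} occurs in \cite{Macchi,ST}, and our computation for loops is a continuum form of the determinant formula for the mass of loops hitting a set, see Le Jan \cite{LeJan}. What we add is the contraction, which treats loops and trajectories together, and the resulting route to the whole theorem.

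Later work has gone in other directions. Vogel \cite{Vogel} obtains loops and interlacements as a thermodynamic limit on the lattice. For interacting gases, Bellot, Dereudre and Ma\"ida \cite{BDM} construct infinite volume states satisfying DLR equations, and K\"onig \cite{Konig} expresses the free energy in terms of loops and interlacements.

In \S\ref{s2} we define the two intensity measures and prove a rooting formula for them. The local density is computed in \S\ref{s31}, and the Gibbs and Markov properties are read from it in \S\ref{s32}. The point marginal is the subject of \S\ref{s4}, which is independent of these two subsections.

\section{Gaussian loop soup and random interlacements}\label{s2}

Fix $d$, $\alpha$ and $\rho$. Let $\rho_0:=(\rho-\rho_c)^+$, and let the fugacity $\lambda\in(0,1]$ be the solution of $(\alpha/\pi)^{d/2}\sum_{k\ge1}\lambda^kk^{-d/2}=\rho-\rho_0$. Put $J:=\lambda p$, and let $K$ be the sum of the convolution powers of $J$:
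\begin{equation}\label{K}
K(x,y):=\sum_{k\ge1}\lambda^k\Bigl(\frac{\alpha}{\pi k}\Bigr)^{d/2}e^{-\frac\alpha k\|x-y\|^2}\;\le\;K(0,0)=\rho-\rho_0 .
\end{equation}
Trajectories occur only when $\rho_0>0$, in which case $d\ge3$, $\lambda=1$ and $J=p$. When $\rho_0=0$, everything said below about trajectories is to be omitted. Test functions are measurable and nonnegative, so sums and integrals may be exchanged freely. Configurations in which two points coincide are negligible for all the measures we use, and we ignore them.

A \emph{rooted loop} of length $k\ge1$ is a sequence $w=(w_n)_{n\in\Z/k\Z}$ in $\R^d$. A \emph{rooted trajectory} is a sequence $w=(w_n)_{n\in\Z}$ that visits each bounded set finitely many times. We give them the measures
\begin{equation}\label{M}
M^{\ls}(dw):=\prod_{n=0}^{k-1}J(w_n,w_{n+1})\,dw_0\cdots dw_{k-1}\quad\text{on length }k,
\qquad M^{\ri}:=\int_{\R^d}P^x\,dx .
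\end{equation}
Here $P^x$ is the law under which $(w_n)_{n\ge0}$ and $(w_{-n})_{n\ge0}$ are independent random walks from $x$ with transition density $p$. By \eqref{K} the expected number of visits to a bounded set is finite, so $P^x$ is carried by rooted trajectories. Since $p$ is symmetric, $(w_i,\dots,w_j)$ has density $\prod_{n=i}^{j-1}p(w_n,w_{n+1})$ under $M^{\ri}$ for all $i\le j$. Hence both measures in \eqref{M} are invariant under the shift $(\theta w)_n:=w_{n+1}$.

\emph{Loops} and \emph{trajectories} are the classes $\gamma=[w]$ modulo shifts, with the quotient $\sigma$-algebra, and we call both \emph{orbits}. For a point $x$ of $\gamma$, let $\gamma^x$ be the representative with $w_0=x$. For a bounded Borel set $\Lambda$, let $n_\Lambda(\gamma)$ be the number of points of $\gamma$ in $\Lambda$, let $C_\Lambda:=\{\gamma:n_\Lambda(\gamma)\ge1\}$, and let $T_\Lambda(w)$ be the time of the first visit of a rooted trajectory to $\Lambda$.

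The loop intensity $Q^{\ls}$ is the image under $w\mapsto[w]$ of $M^{\ls}$ weighted by the inverse of the length. The interlacement intensity $Q^{\ri}$ is specified by requiring that, for all bounded Borel $\Lambda$ and all test functions $h$,
\begin{equation}\label{Qri}
\int_{C_\Lambda}h\,dQ^{\ri}=\int h([w])\,\one\{T_\Lambda(w)=0\}\,M^{\ri}(dw).
\end{equation}

\begin{Lemma}[Rooting]\label{rooting}
There is exactly one measure $Q^{\ri}$ satisfying \eqref{Qri}. For $*\in\{\ls,\ri\}$ and every test function $f$ of a rooted orbit,
\begin{equation}\label{root}
\int\sum_{x\in\gamma}f(\gamma^x)\,Q^{*}(d\gamma)=\int f\,dM^{*}.
\end{equation}
\end{Lemma}

\begin{proof}
On rooted loops of length $k$ put $\psi:=1/k$. On rooted trajectories let $\psi(w)$ indicate that $0$ is the first time at which $\|w_n\|$ attains its minimum. In both cases $\sum_n\psi\circ\theta^{-n}=1$, where $n$ runs over $\Z/k\Z$ or $\Z$. Let $Q^*$ be the image of $\psi M^*$; for loops this is the definition given above. By shift invariance, used for loops one length at a time, the left side of \eqref{root} is
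\[
\sum_n\int\psi\cdot(f\circ\theta^n)\,dM^*=\sum_n\int(\psi\circ\theta^{-n})\cdot f\,dM^*=\int f\,dM^* .
\]
A trajectory in $C_\Lambda$ has exactly one first visit to $\Lambda$, so $f(w)=h([w])\one\{T_\Lambda(w)=0\}$ gives \eqref{Qri}. Uniqueness follows by letting $\Lambda$ increase to $\R^d$.
\end{proof}

\section{Infinite volume Gaussian random permutation}\label{s3}

A \emph{spatial permutation} is a locally finite set $\sX\subset\R^d$ with a bijection $\sigma:\sX\to\sX$. We draw an arrow from $x$ to $\sigma(x)$, and identify $(\sX,\sigma)$ with the set of its orbits.

\begin{Definition}
The \emph{Gaussian random permutation} is the Poisson process of orbits $\Gamma$ with intensity $Q:=Q^{\ls}+\rho_0Q^{\ri}$.
\end{Definition}

Thus $\Gamma$ is the union of a loop soup at fugacity $\lambda$ and independent interlacements at level $\rho_0$. Taking $f(w)=\one_\Lambda(w_0)$ in \eqref{root} gives
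\begin{equation}\label{dens}
Q(C_\Lambda)\le\int n_\Lambda\,dQ=\bigl(K(0,0)+\rho_0\bigr)|\Lambda|=\rho|\Lambda| .
\end{equation}
So $Q$ is $\sigma$-finite, and the points of $\Gamma$ form a locally finite set $\sX$ of density $\rho$. Also by \eqref{dens}, almost every orbit avoids a given countable set, so the orbits of $\Gamma$ are almost surely disjoint. Hence $\Gamma$ is a spatial permutation.

For the rest of this section $\Lambda$ is a fixed bounded Borel set. Because $\Gamma$ is Poisson, $\Gamma\cap C_\Lambda$ is independent of $\Gamma\setminus C_\Lambda$, and
\begin{equation}\label{poisson}
\EE F(\Gamma\cap C_\Lambda)=e^{-Q(C_\Lambda)}\sum_{\ell\ge0}\frac1{\ell!}\int_{C_\Lambda^\ell}F(\{\gamma_1,\dots,\gamma_\ell\})\,Q(d\gamma_1)\cdots Q(d\gamma_\ell).
\end{equation}

\subsection{Local density}\label{s31}

Given a $\sigma$-finite measure $m$ without atoms on a standard Borel space $\BB$, we integrate over the finite subsets $\xi$ of $\BB$ by
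\begin{equation}\label{dxi}
\int_{\xi\subset\BB}F(\xi)\,d\xi:=\sum_{n\ge0}\frac1{n!}\int_{\BB^n}F(\{a_1,\dots,a_n\})\,m(da_1)\cdots m(da_n).
\end{equation}
In particular, integrating a function of finite sequences against $\sum_nm^{\otimes n}$ is the same as summing it over the orderings of $\xi$ and integrating against $d\xi$.

\begin{Lemma}[Regrouping]\label{regroup}
For every test function $F$ of $\ell$ finite sets,
\[
\int\!\cdots\!\int F(\xi_1,\dots,\xi_\ell)\,d\xi_1\cdots d\xi_\ell
=\int\sum_{\xi_1\sqcup\dots\sqcup\xi_\ell=\xi}F(\xi_1,\dots,\xi_\ell)\,d\xi ,
\]
where the sum is over ordered partitions of $\xi$ into $\ell$ possibly empty parts.
\end{Lemma}

\begin{proof}
Fix the sizes $n_1,\dots,n_\ell$ of the parts, with sum $n$. On the right there are $n!/\prod n_i!$ partitions with these sizes, and all give the same integral. Its coefficient is therefore $1/\prod n_i!$, as on the left.
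\end{proof}

\paragraph{Blocks.}
Take an orbit in $C_\Lambda$ and erase the arrows that have at least one end in $\Lambda$. The orbit falls into finitely many pieces. Here is a trajectory with six pieces, where $\bullet$ stands for a point of $\Lambda$, $\circ$ for a point of $\Lambda^c$, and only the erased arrows are drawn:
\[
\boxed{\,\cdots\circ\circ\circ\,}\longrightarrow\bullet\longrightarrow\bullet\longrightarrow
\boxed{\,\circ\circ\circ\,}\longrightarrow\bullet\longrightarrow\boxed{\,\circ\circ\circ\cdots\,}
\]
Accordingly, let $\St$ be the set of \emph{stretches}, that is, of sequences in $\Lambda^c$ indexed by $\{0,\dots,k\}$ for some $k\ge0$, by $\{0,1,\dots\}$, or by $\{\dots,-1,0\}$. The elements of $\BB:=\Lambda\sqcup\St$ are called \emph{blocks}. A finite block has a first and a last point, which may be equal, and an infinite block has only one of the two. We define $m$ on $\BB$ as follows.
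\begin{itemize}
\item On $\Lambda$, it is Lebesgue measure.
\item On finite stretches $(y_0,\dots,y_k)$, it is $\prod_{n=1}^kJ(y_{n-1},y_n)\,dy_0\cdots dy_k$.
\item On each kind of infinite stretch, it is $\sqrt{\rho_0}$ times the image of $M^{\ri}$ under $w\mapsto(w_n)_{n\ge0}$ or $w\mapsto(w_n)_{n\le0}$, restricted to sequences in $\Lambda^c$.
\end{itemize}

\paragraph{Gluings.}
A \emph{gluing} of a finite set $\xi\subset\BB$ is a bijection $\tau$ from the blocks of $\xi$ that have a last point onto those that have a first point, which never sends a stretch to a stretch. Its weight is
\[
W(\tau):=\prod_aJ\bigl(\text{last point of }a,\ \text{first point of }\tau(a)\bigr).
\]
In the graph on $\xi$ with edges $a\to\tau(a)$, each connected component is either a \emph{circle} of finite blocks or a \emph{line} that begins and ends with infinite stretches. It contains an edge, and hence a point of $\Lambda$. Concatenating its blocks gives a loop or a trajectory in $C_\Lambda$, and this operation is inverse to the cutting described above. Let $\Gamma(\tau)$ be the set of orbits obtained from the components of $\tau$.

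\begin{Proposition}[Local density]\label{local}
For every test function $F$,
\begin{equation}\label{eqlocal}
\EE F(\Gamma\cap C_\Lambda)=e^{-Q(C_\Lambda)}\int_{\xi\subset\BB}\ \sum_{\tau\text{ gluing of }\xi}W(\tau)\,F(\Gamma(\tau))\,d\xi .
\end{equation}
\end{Proposition}

\begin{proof}
We first check the formula for one orbit. Calling $\tau$ connected if it has exactly one component, we claim that
\begin{equation}\label{one}
\int_{C_\Lambda}h\,dQ=\int_{\xi\subset\BB}\ \sum_{\tau\text{ connected}}W(\tau)\,h(\Gamma(\tau))\,d\xi .
\end{equation}

By \eqref{root}, the loops contribute $\int\one_\Lambda(w_0)\,(h/n_\Lambda)([w])\,M^{\ls}(dw)$ to the left side. Cut $w$ into blocks $a_1=w_0,a_2,\dots,a_j$, and let $\tau$ be the circle $a_1\to\dots\to a_j\to a_1$. Each factor $J$ in \eqref{M} belongs either to a stretch or to $\tau$. So, on $\{w_0\in\Lambda\}$, the measure $M^{\ls}$ becomes
\begin{equation}\label{chain}
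W(\tau)\,m(da_1)\cdots m(da_j),\qquad j\ge1,
\end{equation}
on the sequences with $a_1\in\Lambda$ for which $\tau$ is a gluing. A given circle on $\xi$ arises from exactly $n_\Lambda$ orderings of $\xi$ that start in $\Lambda$. This cancels the factor $1/n_\Lambda$ and yields the circles in \eqref{one}.

By \eqref{Qri}, the trajectories contribute the integral of $h$ against $\rho_0M^{\ri}$ on $\{T_\Lambda=0\}$. Split this event according to the time $n\ge0$ of the last visit to $\Lambda$. The tails $a=(w_i)_{i<0}$ and $b=(w_i)_{i>n}$ are then infinite stretches, and by the Markov property of the walk $\rho_0M^{\ri}$ becomes
\[
m(da)\,m(db)\prod_{i=-1}^{n}J(w_i,w_{i+1})\,dw_0\cdots dw_n,\qquad w_0,w_n\in\Lambda .
\]
Cutting $(w_0,\dots,w_n)$ into blocks and summing over $n$ gives \eqref{chain} again, now on the sequences for which $\tau:a_1\to\dots\to a_j$ is a line. A given line on $\xi$ arises from exactly one ordering. This yields the lines in \eqref{one} and proves the claim.

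Now insert \eqref{one} for each $\gamma_i$ in \eqref{poisson} and apply Lemma \ref{regroup}. The sum in \eqref{poisson} becomes
\[
\int_{\xi\subset\BB}\ \sum_{\ell\ge0}\frac1{\ell!}\sum_{\xi_1\sqcup\dots\sqcup\xi_\ell=\xi}\ \sum_{\tau_1,\dots,\tau_\ell}W(\tau_1)\cdots W(\tau_\ell)\,F\bigl(\Gamma(\tau_1)\cup\dots\cup\Gamma(\tau_\ell)\bigr)\,d\xi ,
\]
where $\tau_i$ runs over the connected gluings of $\xi_i$. A gluing of $\xi$ with $\ell$ components appears here $\ell!$ times, once for each numbering of its components, and its weight is the product of theirs. This is \eqref{eqlocal}.
\end{proof}

\subsection{Gibbs measures and Markov property}\label{s32}

We recall the relevant notions from \cite[\S4]{AFY}. The \emph{boundary} of a spatial permutation $(\sX,\sigma)$ is the pair of finite sets
\[
U:=\{u\in\sX\setminus\Lambda:\sigma(u)\in\Lambda\},\qquad
V:=\{v\in\sX\setminus\Lambda:\sigma^{-1}(v)\in\Lambda\}.
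\]
The \emph{outside} $O$ consists of the points of $\sX\setminus\Lambda$ and the arrows between them. It determines the boundary, since $U$ and $V$ are the points of $O$ that lack an outgoing and an incoming arrow, respectively. The \emph{inside} consists of $\eta:=\sX\cap\Lambda$ and the remaining arrows. These arrows form an element of
\[
\cS(\eta;U,V):=\{\text{bijections }\tau:\eta\cup U\to\eta\cup V\text{ with }\tau(U)\subset\eta\}.
\]
Conversely, any finite $\eta\subset\Lambda$ and any $\tau\in\cS(\eta;U,V)$ complete $O$ to a spatial permutation $O\vee\tau$ with outside $O$. Let $\cF_{\rm in}$, $\cF_{\rm out}$ and $\cF_{\rm bd}\subset\cF_{\rm out}$ be the $\sigma$-algebras generated by the inside, the outside and the boundary of $\Gamma$.

The \emph{specification} associated with \eqref{box} at fugacity $\lambda$ is
\begin{equation}\label{spec}
G_\Lambda(g\,|\,O):=\frac{Z_\Lambda(g\,|\,O)}{Z_\Lambda(1\,|\,O)},\qquad
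Z_\Lambda(g\,|\,O):=\int_{\eta\subset\Lambda}\ \sum_{\tau\in\cS(\eta;U,V)}g(O\vee\tau)\prod_{x\in\eta\cup U}J(x,\tau(x))\,d\eta ,
\end{equation}
with $d\eta$ built from Lebesgue measure as in \eqref{dxi}. Up to the factor $\lambda^{|U|}$, which cancels in $G_\Lambda$, the product is
\[
\lambda^{|\eta|}\,(\alpha/\pi)^{(|\eta|+|U|)d/2}\exp\Bigl\{-\alpha\sum_{x\in\eta\cup U}\|x-\tau(x)\|^2\Bigr\},
\]
so $G_\Lambda$ is the kernel $G_{\Lambda,\lambda}$ of \cite[\S4.2]{AFY}.

\begin{Proposition}[Gibbs measure]\label{gibbs}
Let $O$ be the outside of $\Gamma$. Almost surely $0<Z_\Lambda(1\,|\,O)<\infty$, and for every test function $g$,
\begin{equation}\label{dlr}
\EE\bigl[g(\Gamma)\,\big|\,\cF_{\rm out}\bigr]=G_\Lambda(g\,|\,O).
\end{equation}
In particular the DLR equations $\EE\,g(\Gamma)=\EE\,G_\Lambda(g\,|\,O)$ hold.
\end{Proposition}

\begin{proof}
In \eqref{eqlocal} write $\xi=\eta\sqcup\omega$ with $\eta\subset\Lambda$ and $\omega\subset\St$. By Lemma \ref{regroup} with $\ell=2$, the integral over $\xi$ is a double integral over $\omega$ and $\eta$. Let $\Gamma':=\Gamma\setminus C_\Lambda$. Whatever $\eta$ and $\tau$ are, the outside of $\Gamma'\cup\Gamma(\tau)$ is $\Gamma'\cup\omega$, and $U$ and $V$ are the sets of last and first points of the stretches in $\omega$. The gluings of $\eta\sqcup\omega$ are thus the elements of $\cS(\eta;U,V)$, and $W(\tau)$ is the product in \eqref{spec}. Since $\Gamma'$ is independent of $\Gamma\cap C_\Lambda$, we get
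\begin{equation}\label{split}
\EE\,g(\Gamma)=e^{-Q(C_\Lambda)}\,\EE\int_{\omega\subset\St}Z_\Lambda(g\,|\,\Gamma'\cup\omega)\,d\omega
=\int Z_\Lambda(g\,|\,O)\,\Pi(dO),
\end{equation}
for a measure $\Pi$ that does not depend on $g$.

If $h$ is a function of the outside, then $Z_\Lambda(hg\,|\,O)=h(O)Z_\Lambda(g\,|\,O)$. Applied to $h$ alone, \eqref{split} therefore says that the outside has law $Z_\Lambda(1\,|\,O)\,\Pi(dO)$. Hence $Z_\Lambda(1\,|\,O)$ is finite $\Pi$-almost everywhere, and it is almost surely positive. Where it vanishes, so does $Z_\Lambda(g\,|\,O)$. Applied to $hg$, \eqref{split} now gives
\[
\EE\bigl[h(O)g(\Gamma)\bigr]=\int h(O)\,G_\Lambda(g\,|\,O)\,Z_\Lambda(1\,|\,O)\,\Pi(dO)=\EE\bigl[h(O)\,G_\Lambda(g\,|\,O)\bigr],
\]
which is \eqref{dlr}.
\end{proof}

\begin{Proposition}[Markov property]\label{markov}
If $g(\Gamma)$ is bounded and $\cF_{\rm in}$-measurable, then
\[
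\EE\bigl[g(\Gamma)\,\big|\,\cF_{\rm out}\bigr]=\EE\bigl[g(\Gamma)\,\big|\,\cF_{\rm bd}\bigr].
\]
\end{Proposition}

\begin{proof}
We may assume $g\ge0$. As $g(O\vee\tau)$ depends only on $\eta$ and $\tau$, the expressions in \eqref{spec} depend on $O$ only through $(U,V)$. So the right side of \eqref{dlr} is measurable with respect to $\cF_{\rm bd}\subset\cF_{\rm out}$.
\end{proof}

\begin{Remark}
The excess density $\rho_0$ enters \eqref{eqlocal} only through the normalization and the measure of the infinite stretches, and both are absorbed in $\Pi$. This explains why all densities $\rho\ge\rho_c$ share the specification with $\lambda=1$.
\end{Remark}

\section{The point marginal and the boson point process}\label{s4}

Let $\phi:\R^d\to[0,\infty)$ be measurable with compact support. Put $q:=1-e^{-\phi}$, and let $A$ be the operator on $L^2(\R^d)$ with kernel $A(x,y):=\sqrt{q(x)}\,K(x,y)\sqrt{q(y)}$. The \emph{boson point process} of density $\rho$ is the point process with Laplace functional
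\begin{equation}\label{boson}
\mathcal L(\phi):=\Det(I+A)^{-1}\,\exp\Bigl\{-\rho_0\bigl\langle\sqrt q,(I+A)^{-1}\sqrt q\bigr\rangle\Bigr\}.
\end{equation}
The first factor belongs to the permanental process of \cite{ST}, and the second to the independent condensate of \cite{TI2}; this is the definition used in \cite[\S5]{AFY}. Recall that the Laplace functional determines the law of a point process \cite[Chapter 2]{LP}.

We need one fact about traces \cite{Simon}: the product of two Hilbert--Schmidt operators with kernels $S$ and $T$ is of trace class, with trace $\iint S(x,y)T(y,x)\,dx\,dy$. By Fourier inversion,
\[
K(x,y)=\int e^{i\langle s,x-y\rangle}\kappa(s)\,ds,\qquad
\kappa(s):=(2\pi)^{-d}\sum_{k\ge1}\lambda^ke^{-k\|s\|^2/4\alpha},\qquad\int\kappa=K(0,0).
\]
Thus $A=BB^*$ for the square integrable kernel $B(x,s):=\sqrt{q(x)\kappa(s)}\,e^{i\langle s,x\rangle}$. So $A$ is positive and of trace class, with $\Tr A=\int A(x,x)\,dx$. If $t_i\ge0$ are its eigenvalues, then $\Det(I+A)=\prod_i(1+t_i)$.

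\begin{Proposition}[Point marginal]\label{marginal}
The set $\sX$ of points of $\Gamma$ satisfies $\EE\exp\{-\sum_{x\in\sX}\phi(x)\}=\mathcal L(\phi)$ for every $\phi$ as above. Hence $\sX$ is the boson point process of density $\rho$.
\end{Proposition}

\begin{proof}
Mark each point $x$ independently with probability $q(x)$. The expectation in the statement is the probability that nothing is marked. The orbits that receive a mark are an independent thinning of $\Gamma$, hence a Poisson process, and so
\begin{equation}\label{void}
\EE\exp\Bigl\{-\sum_{x\in\sX}\phi(x)\Bigr\}=e^{-b^{\ls}-\rho_0b^{\ri}},\qquad
b^*:=\int\mathbb P(\gamma\text{ has a mark})\,Q^*(d\gamma).
\end{equation}

\emph{From one mark to the next.} The total weight of the paths from $x$ to $y$ with no marked intermediate point is
\[
D(x,y):=\sum_{k\ge1}\int J(x,z_1)J(z_1,z_2)\cdots J(z_{k-1},y)\prod_{i=1}^{k-1}\bigl(1-q(z_i)\bigr)\,dz_1\cdots dz_{k-1},
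\]
where the term $k=1$ is $J(x,y)$. Any other path can be split at its first marked intermediate point, so $K(x,y)=D(x,y)+\int D(x,z)q(z)K(z,y)\,dz$. In terms of $R(x,y):=\sqrt{q(x)}\,D(x,y)\sqrt{q(y)}$ this gives
\begin{equation}\label{res}
A(x,y)=R(x,y)+\int R(x,z)A(z,y)\,dz\qquad\text{for all }x,y.
\end{equation}
Since $0\le R(x,y)\le A(x,y)$, the operator $R$ is Hilbert--Schmidt, and \eqref{res} reads
\[
R=A(I+A)^{-1},\qquad I-R=(I+A)^{-1}.
\]
Thus $R$ is of trace class, with eigenvalues $t_i/(1+t_i)$. Moreover,
\begin{equation}\label{tr}
\Tr R^j=\int R(x_1,x_2)R(x_2,x_3)\cdots R(x_j,x_1)\,dx_1\cdots dx_j,\qquad j\ge1.
\end{equation}
For $j\ge2$ this is the fact recalled above. For $j=1$, integrating \eqref{res} along the diagonal gives $\int R(x,x)\,dx=\Tr A-\Tr(RA)=\Tr R$.

\emph{Loops.} The probability that a loop $\gamma$ has exactly $j$ marks is
\[
\frac1j\sum_{x\in\gamma}\mathbb P(x\text{ is marked and }\gamma\text{ has exactly }j\text{ marks}).
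\]
Apply \eqref{root}, call the successive marks $x_1=w_0,x_2,\dots,x_j$, and integrate out the unmarked points between them. With $x_{j+1}=x_1$, the result is $\frac1j\int\prod_{i=1}^jq(x_i)D(x_i,x_{i+1})\,dx_1\cdots dx_j$, which equals $\frac1j\Tr R^j$ by \eqref{tr}. Therefore
\[
b^{\ls}=\sum_{j\ge1}\frac1j\Tr R^j=-\sum_i\log\Bigl(1-\frac{t_i}{1+t_i}\Bigr)=\log\Det(I+A).
\]

\emph{Trajectories.} A trajectory visits the support of $q$ finitely many times, so if it has a mark, it has exactly one last mark. Root it there using \eqref{root}. Since $J=p$, the probability under $P^x$ that some point with positive index is marked is $\int D(x,y)q(y)\,dy$, where $y$ is the first such point. Therefore
\[
b^{\ri}=\int q(x)\Bigl(1-\int D(x,y)q(y)\,dy\Bigr)dx
=\bigl\langle\sqrt q,(I-R)\sqrt q\bigr\rangle=\bigl\langle\sqrt q,(I+A)^{-1}\sqrt q\bigr\rangle .
\]
Substituting $b^{\ls}$ and $b^{\ri}$ in \eqref{void} gives \eqref{boson}.
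\end{proof}

Propositions \ref{gibbs}, \ref{markov} and \ref{marginal} together prove Theorem \ref{main}.

\section{Conclusions}

Both halves of the proof single out finitely many points of an orbit and treat what lies between them as a unit. When these are the points in $\Lambda$ and the intermediate stretches are kept, one obtains the local density \eqref{eqlocal}, and with it the Gibbs and Markov properties. When they are random marks and the intermediate stretches are integrated out, one obtains the kernel $R$, and with it the boson point process.

The argument takes place entirely in infinite volume. It does not address whether the permutations drawn from \eqref{box} converge to $\Gamma$, a question raised in \cite{AFY} and studied on the lattice in \cite{Vogel}.

\end{document}
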